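\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\begin{document}
\title{Separability in 1+1 Dimensions for Potentials with Arbitrarily Flat Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
To prepare a collision of kinks, one needs a solution of the field equation that consists of those kinks, and of nothing else, in the far past. Such solutions are known to exist when all the vacua are non-degenerate. We construct them for every non-negative $C^2$ potential that is monotone on each side of its isolated vacua, however flat these are, and for any number of kinks and anti-kinks with distinct velocities. No periodicity is needed. The asymptotic positions can be prescribed as well if the kink tails $\vartheta(r)$ satisfy $\int^\infty\vartheta(r)^2\,dr/r<\infty$, which is the case for all analytic potentials. For a set of kinks only, or of anti-kinks only, we prove that this condition is also necessary. It fails for some smooth periodic potentials. We also find exactly which potentials allow the solitary waves to be simply added.
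\end{abstract}
\maketitle

\section{Introduction}

Solitons are recognized by the way they collide, so one must first know which collisions can be set up. Azizi and Mohammadi \cite{AM} called a scalar field system \emph{separable} if the sum of any distant solitary waves has the sum of their energy densities. They concluded from examples that this happens when the potential is periodic and zero is a vacuum. Several of their potentials, such as $\sin^{2n}\ph$ with $n\ge2$, have degenerate (massless) vacua.

A sum of solitary waves is not a solution, and a further question arises: does an exact solution approach it in the far past? Chen and Jendrej \cite{CJ} showed that the answer is yes for distinct velocities when the vacua are \emph{non-degenerate}. Their solutions converge exponentially and form a smooth manifold. Kinks with zero asymptotic velocities were treated in \cite{JKL,JL}, again for non-degenerate vacua. At a degenerate vacuum the tail of a kink is long, and overlapping tails do not superpose linearly. Forces between such kinks were found by approximate and numerical methods in \cite{Manton,Chr2}, and the plain sum is known to be a misleading initial condition \cite{Chr1}. We know of no published existence theorem for multi-kinks that covers this case.

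In this paper we remove the non-degeneracy assumption. The vacua may be flat to any order, even to infinite order, and they may all be of different types (Theorem~\ref{main}). We also find a sharp condition under which the kinks can follow prescribed straight lines (Theorems~\ref{main} and \ref{no}). Uniqueness of these solutions, and the outcome of the collision, are not studied here.

We solve backwards from a large time and pass to a limit, following Merle \cite{Merle} and Martel \cite{Martel}. The final data are chosen by a topological argument of the kind used in \cite{CMM}. Our functional is modelled on that of Martel and Merle \cite{MM}, who constructed multi-solitons with algebraic tails for the wave equation in five dimensions. Their functional is a linearized energy, while we never linearize. In place of spectral estimates we use a form of Bogomolny's bound \cite{Bog} for finite intervals, together with a cut-off adapted to the tails.

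\section{Separable systems}

Let $U\in C^2(\R)$ and $U\ge0$. The zeros of $U$ are the vacua. The equation of motion is
\begin{equation}\label{eq}
\ddot\ph-\ph''+U'(\ph)=0 .
\end{equation}
The energy density, the momentum density and the stress are
\[
e=\tfrac12\dot\ph^2+\tfrac12\ph'^2+U(\ph),\qquad p=-\dot\ph\,\ph',\qquad s=e-2U(\ph).
\]
They satisfy $|p|\le e$, $|s|\le e$ and
\begin{equation}\label{cons}
\dot e+p'=0,\qquad \dot p+s'=0 .
\end{equation}

We use some standard consequences of d'Alembert's formula and the finite speed of propagation. Data of finite energy have a unique global solution, which depends continuously on the data in $H^1_{\rm loc}\times L^2_{\rm loc}$. It obeys (\ref{cons}), conserves energy and momentum, and keeps its limits at $x=\pm\infty$. If data of bounded energy converge weakly ($\ph$ locally uniformly, $\ph'$ and $\dot\ph$ weakly in $L^2$), then so do the solutions at each time.

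We first settle the question of \cite{AM} in its original form. Call $U$ \emph{separable by addition} if, for any finite list of moving kinks and anti-kinks, the energy density of their sum minus the sum of their energy densities tends to zero uniformly in $x$ as their mutual distances tend to infinity.

\begin{proposition}\label{add}
Let the set $V$ of vacua be discrete, with at least two points, and let $I$ be its convex hull. Then $U$ is separable by addition if and only if, for some $d>0$:
\begin{itemize}
\item $V=d\mathbb Z\cap I$, where $I$ is $\R$, $[jd,\infty)$ or $(-\infty,-jd]$ with an integer $j\ge0$;
\item $U(u+d)=U(u)$ whenever $u$ and $u+d$ lie in $I$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $U$ is separable by addition. Take any kink $f$, and put far to its right a solitary wave whose left limit is a given $\omega\in V$. Near the first wave the sum tends to $f+\omega$. Hence $U(u+\omega)=U(u)$ for all $u\in I$ and $\omega\in V$, and in particular $V+V\subset V$. After a reflection we may assume that $V$ contains some $\omega_*>0$. Then $I=\R$, or $I$ is a half-line contained in $[0,\infty)$. Extend $U|_I$ to an $\omega_*$-periodic function $\tilde U$ on $\R$, with period group $d\mathbb Z$. Each $\omega\in V$ is a period of $\tilde U$, so $V\subset d\mathbb Z$. Also $\tilde U(0)=\tilde U(\omega_*)=0$, so $\tilde U$ vanishes on $d\mathbb Z$. Thus $V=d\mathbb Z\cap I$.

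Conversely, assume the two conditions. Near each wave, the other waves add up to an element of $V$ plus $o(1)$, and adding an element of $V$ does not change $U$ on $I$. Far from all the waves the sum is close to a vacuum. The cross terms in the derivatives tend to zero uniformly.
\end{proof}

So the two conditions of \cite{AM} need a correction: the period must equal the spacing of the vacua, and periodicity on a half-line is enough. For example, $\sin^2\ph\,(2+\sin\ph)$ is periodic and vanishes at zero, but it is not separable by addition.

We now turn to exact solutions. A \emph{chain} is a sequence of vacua $\omega_0,\dots,\omega_N$, with $N\ge2$, such that $\omega_{k-1}\ne\omega_k$ and $U>0$ strictly between them. Put
\[
W(u)=\int_0^u\sqrt{2U},\qquad \sigma_k={\rm sign}(\omega_k-\omega_{k-1}),\qquad M_k=|W(\omega_k)-W(\omega_{k-1})| .
\]
Let $c_k$ be the point where $W(c_k)=\frac12[W(\omega_{k-1})+W(\omega_k)]$. The $k$th solitary wave is given by
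\[
H_k'=\sigma_k\sqrt{2U(H_k)},\qquad H_k(0)=c_k .
\]
It is a kink if $\sigma_k=1$ and an anti-kink if $\sigma_k=-1$; we say ``kink'' for both when the sign does not matter. It does not reach a vacuum at finite $x$, because $U$ is $C^2$. Fix velocities $-1<v_1<\dots<v_N<1$, and write
\[
\gamma_k=(1-v_k^2)^{-1/2},\qquad f_k(x)=H_k(\gamma_kx),\qquad E_k=\gamma_kM_k,\qquad m_k=M_k/\gamma_k .
\]
The moving kink has energy density $f_k'^2$ and energy $E_k$.

A solution of (\ref{eq}) is an \emph{$N$-kink solution} with trajectories $x_k(t)$ if $x_k(t)/t\to v_k$ and
\begin{equation}\label{dist}
\begin{split}
&\Big\|\ph-\omega_0-\sum_k(f_k-\omega_{k-1})\Big\|_{L^\infty}+\Big\|\ph'-\sum_kf_k'\Big\|_{L^2}\\
&\qquad+\Big\|\dot\ph+\sum_kv_kf_k'\Big\|_{L^2}+\Big\|e-\sum_kf_k'^2\Big\|_{L^1}\longrightarrow0
\end{split}
\end{equation}
as $t\to+\infty$, where $f_k$ and $f_k'$ are evaluated at $x-x_k(t)$. The last term expresses the separability of \cite{AM}, now for an exact solution. We work at $t\to+\infty$ for convenience. The solution $\ph(x,-t)$ describes the same kinks coming in to collide.

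\section{Separability conditions}

We call an isolated vacuum $\omega$ a \emph{well} if there is a constant $K_0$ such that $U(u_2)\le K_0U(u_1)$ whenever $u_1$ is close to $\omega$ and $u_2$ lies between $u_1$ and $\omega$. This holds if $U$ is monotone on each side of $\omega$ near $\omega$, or is comparable there to such a function. It puts no restriction on flatness.

The tails that point towards a neighbouring kink are called \emph{inner}. Their size is
\[
\vartheta_j(r)=|H_j(r)-\omega_j|+|H_{j+1}(-r)-\omega_j|,\qquad \vartheta=\vartheta_1+\dots+\vartheta_{N-1}.
\]
Fix $\eta>0$ with $8\eta\le\min_k(v_{k+1}-v_k)$.

\begin{theorem}\label{main}
Take any chain of wells and any velocities $-1<v_1<\dots<v_N<1$.
\begin{itemize}
\item[(i)] There is an $N$-kink solution with $x_k(t)=v_kt+o(\log t)$.
\item[(ii)] Suppose in addition that
\begin{equation}\label{dini}
\int_1^\infty\vartheta(r)^2\,\frac{dr}{r}<\infty .
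\end{equation}
Then for every $a\in\R^N$ there is an $N$-kink solution with $x_k(t)=v_kt+a_k$.
\end{itemize}
In both cases there are $C,\delta>0$ such that, for large $t$, the energy between the kinks obeys
\begin{equation}\label{rate}
\sum_{k=1}^{N-1}\int_{(v_k+\eta)t}^{(v_{k+1}-\eta)t}e\,dx\le C\,\frac{\vartheta(\delta t)^2}{t}.
\end{equation}
\end{theorem}

\begin{theorem}\label{no}
Take a chain of wells. Suppose that $\sigma_j=\sigma_{j+1}$ and $\int_1^\infty\vartheta_j(r)^2\,dr/r=\infty$ for some $j$. Then, whatever the distinct velocities, there is no $N$-kink solution for which all the $x_k(t)-v_kt$ stay bounded.
\end{theorem}

Hence, for a chain of kinks only or of anti-kinks only, (\ref{dini}) is \emph{necessary and sufficient} for the positions to be prescribable. If the integral diverges only at junctions between a kink and an anti-kink, (i) still applies, but we do not decide whether the positions can be prescribed.

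As a first example, suppose that $U(u)\ge c|u-\omega|^n$ near each inner well, for some $c>0$ and $n>2$. The equation for $H_k$ gives $\vartheta(r)\le Cr^{-2/(n-2)}$, so (ii) applies. This covers every non-zero analytic potential, including the $\ph^8$, $\ph^{10}$ and $\sin^{2n}\ph$ systems. It also covers the periodic extensions of $(\ph^2-1)^2$, $(\ph^4-1)^2$ and $|\ph^2-1|^3$ considered in \cite{AM}, which are $C^2$. In all these systems, every chain can be made to collide, with any ordered velocities and any positions.

As a second example, take the smooth potential
\[
U(\ph)=\exp\big(-|\sin\ph|^{-\alpha}\big),\qquad\alpha>0 .
\]
From $r=\int dH/\sqrt{2U(H)}$ we see that $\vartheta(r)$ is comparable to $(\log r)^{-1/\alpha}$. This system is separable by addition for every $\alpha$, and it always has $N$-kink solutions. Yet a set of kinks can be placed on straight asymptotic lines if and only if $\alpha<2$.

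\section{How much energy does a kink need?}

From now on the chain consists of wells. The letter $C$ denotes constants that depend only on $U$, the chain, the velocities and fixed cut-off functions.

By the definition of a well, there is $K\ge1$ such that
\begin{equation}\label{K}
|H_k'(y)|\le K|H_k'(x)|\quad\text{whenever $x$ lies between $0$ and $y$.}
\end{equation}
Let $h(r)=\max_k\sup_{|x|\ge r}|H_k'(x)|$, and let $h_*(r)$ be the same quantity taken over the inner tails only. Put
\[
\mu(r)=\int_r^\infty h^2,\qquad\mu_*(r)=\int_r^\infty h_*^2,\qquad\kappa=\frac1{4K^4},\qquad\delta=\frac{\kappa\eta}8 .
\]
The functions $h$ and $h_*$ are non-increasing. By (\ref{K}) they are integrable, and $\int_r^\infty h_*\le K\vartheta(r)$. Since $rh(r)\le2\int_{r/2}^\infty h$, and likewise for $h_*$, we obtain
\begin{equation}\label{tails}
\int_0^\infty\mu<\infty,\qquad \lim_{r\to\infty}r\mu(r)=0,\qquad r\mu_*(r)\le\int_r^\infty u\,h_*(u)^2du\le C\vartheta(r/2)^2 .
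\end{equation}
The function
\[
D(t)=\frac{\vartheta(\delta t)^2}{t}+\mu(\delta t)
\]
is therefore non-increasing, and $tD(t)\to0$. It is integrable at infinity when (\ref{dini}) holds.

Bogomolny's identity for a moving kink reads
\begin{equation}\label{bog}
q_k:=e-v_kp=\tfrac12(\dot\ph+v_k\ph')^2+\tfrac12\Big(\frac{\ph'}{\gamma_k}-\sigma_k\sqrt{2U}\Big)^2+\frac{\sigma_k}{\gamma_k}\,\partial_xW(\ph).
\end{equation}
So $\int q_k\ge m_k/2$ over any interval on which $\ph$ runs from $c_k$ to $\omega_k$ or to $\omega_{k-1}$. The next lemma needs no information about the far end of the interval.

\begin{lemma}\label{half}
Suppose that $\ph=c_k$ at one end of an interval of length $\ell$, and that $\ph$ stays on one side of $c_k$ in this interval. Then the integral of $q_k$ over the interval is at least $m_k/2-\mu(\kappa\ell)$. We may replace $\mu$ by $\mu_*$ if the tail of $H_k$ on that side of $c_k$ is inner.
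\end{lemma}

\begin{proof}
We have $q_k\ge\frac12\gamma_k^{-2}\ph'^2+U$. After rescaling $x$ by $\gamma_k\ge1$ and reflecting, it suffices to show that
\[
S:=\int_0^\ell\big(\tfrac12\ph'^2+U(\ph)\big)dx\ge\int_0^{\kappa\ell}H'^2
\]
when $H=H_k$ is increasing and $\ph\ge\ph(0)=c_k$. If $\ph$ reaches $H(\kappa\ell)$, this is Bogomolny's bound. Otherwise $\max\ph=H(\rho)$ with $\rho<\kappa\ell$. Let $\lambda$ be the minimum of $U$ on $[c_k,H(\rho)]$. By (\ref{K}), $\lambda\ge H'(\rho)^2/(2K^2)$. On the range of $\ph$ we have
\[
\tfrac12\ph'^2+U\ge|\ph'|\sqrt{2(U-\lambda)}+\lambda,\qquad\sqrt{2(U-\lambda)}\ge\sqrt{2U}-\frac{2\lambda}{\sqrt{2U}} .
\]
Integration gives $S\ge\int_0^\rho H'^2+\lambda(\ell-2\rho)$. Finally, using (\ref{K}) again,
\[
\lambda(\ell-2\rho)\ge\frac{\lambda\ell}2\ge\kappa\ell K^2H'(\rho)^2\ge\int_\rho^{\kappa\ell}H'^2 .\qedhere
\]
\end{proof}

All times below are so large that $\sqrt t\le\eta t/100$. We say that a finite energy state $(\ph,\dot\ph)$ is \emph{ordered} at time $t$ if, for each $k$ and both signs,
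\[
\pm\sigma_k\big(\ph(v_kt\pm r)-c_k\big)\ge0\qquad\text{for }\sqrt t\le r\le2\eta t .
\]
It is \emph{strictly ordered} if these inequalities are strict. For an ordered state, let $y_k^-\le y_k^+$ be the first and the last point of $[v_kt-\sqrt t,v_kt+\sqrt t]$ where $\ph=c_k$. For $0\le r\le\eta t/2$, Lemma~\ref{half} applies to each of the $2N$ intervals
\begin{equation}\label{halves}
[y_k^--r,\,y_k^-],\qquad[y_k^+,\,y_k^++r].
\end{equation}

For $2\sqrt t\le R\le\eta t$, we call the intervals $[v_kt+R,\,v_{k+1}t-R]$ the \emph{gaps}. Let $\chi_R(x,t)$ be the continuous function that equals $v_k$ for $|x-v_kt|\le R$, is linear in each gap, and is constant on the two outer half-lines. Define
\[
F_R=\int_\R(e-\chi_Rp)\,dx-\sum_km_k,\qquad F=F_{\eta t}.
\]
The integrand is comparable to $e$, since $|\chi_R|\le\max_k|v_k|<1$.

\begin{lemma}\label{conc}
Let the state be ordered.
\begin{itemize}
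\item[(a)] If $\ph(-\infty)=\omega_0$ and $\ph(+\infty)=\omega_N$, then
\[
\int_{\rm gaps}(e-\chi_Rp)\,dx\le F_R+C\mu_*(\kappa R/2).
\]
\item[(b)] For $0\le r\le\eta t/2$, the energy outside the intervals (\ref{halves}) is at most $C\big(F+2N\mu(\kappa r)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{half} with $\ell=R/2$ on the inner sides, and (\ref{bog}) on $(-\infty,y_1^-]$ and $[y_N^+,\infty)$. These intervals do not overlap the gaps. For (b), apply Lemma~\ref{half} to all the intervals (\ref{halves}).
\end{proof}

We locate each kink by its centre of energy. Let $\psi_k$ be a smooth function with values in $[0,1]$, equal to $1$ on $[v_k-\eta,v_k+\eta]$ and to $0$ outside $[v_k-2\eta,v_k+2\eta]$. Put
\[
Z_k=\frac1{E_k}\Big[\int\psi_k(x/t)\,(x-v_kt)\,e\,dx-\int xf_k'(x)^2\,dx\Big].
\]
The last integral converges by (\ref{tails}).

\begin{lemma}\label{shape}
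Fix $C_0$, and consider the states that are ordered at time $t$ and have $F\le C_0D(t)$. As $t\to\infty$, uniformly over these states, $y_k^+-y_k^-\to0$, the expression (\ref{dist}) with $x_k=y_k^+$ tends to zero, and
\begin{equation}\label{Zy}
Z_k=(1+o(1))\,(y_k^+-v_kt)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat a sequence of such states with $t\to\infty$; constants may now depend on $C_0$. By Lemma~\ref{conc}(b), the energy in $[y_k^-,y_k^+]$ tends to zero. Since $U(c_k)>0$, so does the length of this interval.

Translate $y_k^+$ to the origin and take a weak limit $(u,u_1)$ of $(\ph,\dot\ph)$ along a subsequence. By Lemma~\ref{half}, each other kink contributes at least $m_i-o(1)$ to $\int(e-\chi_{\eta t}p)$. Hence
\begin{equation}\label{up}
\limsup\int_{-r}^rq_k\,dx\le m_k\qquad\text{for every }r,
\end{equation}
and the limit state has $\int_\R q_k\le m_k$. We have $u(0)=c_k$ and $\pm\sigma_k(u-c_k)\ge0$ for $\pm x>0$. As $U(u)$ is integrable, there are points tending to $+\infty$ at which $u$ approaches or passes $\omega_k$, and similarly at $-\infty$ for $\omega_{k-1}$. Between such points the last term of (\ref{bog}) contributes at least $m_k-o(1)$. So both squares in (\ref{bog}) vanish, which gives $u=f_k$ and $u_1=-v_kf_k'$.

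For this limit $\int_\R q_k=m_k$. Since $q_k-U$ is a positive definite quadratic form in $(\ph',\dot\ph)$, (\ref{up}) shows that the derivatives converge strongly in $L^2_{\rm loc}$. By Lemma~\ref{conc}(b), the energy at distance more than $r$ from all the $y_k^+$ is small when $r$ and $t$ are large. This proves that the last three terms of (\ref{dist}) tend to zero. In the same region the variation of $W(\ph)$ is bounded by the energy. As $W$ is monotone, and strictly so near each $\omega_k$, the first term tends to zero too.

For (\ref{Zy}), write $x-v_kt=(y_k^+-v_kt)+(x-y_k^+)$. We already know that $\int\psi_ke\to E_k$. For $r\ge2$, Lemma~\ref{conc}(b) gives
\[
\int_{|x-y_k^+|>r}\psi_ke\,dx\le C\big(D(t)+\mu(\kappa r/2)\big),
\]
and the left side vanishes for $r>3\eta t$. Integrating this bound in $r$, we get
\[
\int_{|x-y_k^+|>r}\psi_k\,|x-y_k^+|\,e\,dx\le C\Big(tD(t)+r\mu(\kappa r/2)+\int_r^\infty\mu(\kappa r'/2)\,dr'\Big).
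\]
By (\ref{tails}) this is small when $r$ and $t$ are large. Hence $\int\psi_k(x-y_k^+)e\to\int xf_k'^2$, and (\ref{Zy}) follows.
\end{proof}

\section{How can we build an $N$-kink solution?}

We begin with data at a large time $T$. Let $\ell=\eta T/4$. Let $\zeta$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On each inner tail, with limit $\omega$, replace $f_k$ by $\omega+\zeta(|x|/\ell)(f_k-\omega)$, and call the new profile $\tilde f_k$. For $a\in\R^N$ with $|a|:=\max_k|a_k|\le\sqrt T/4$, let $\ph^{T,a}$ be the solution with
\[
\ph(x,T)=\omega_0+\sum_k\big(\tilde f_k(\xi_k)-\omega_{k-1}\big),\qquad\dot\ph(x,T)=-\sum_kv_k\tilde f_k'(\xi_k),
\]
where $\xi_k=x-v_kT-a_k$. The terms $\tilde f_k'(\xi_k)$ have disjoint supports, and the data are strictly ordered.

On an inner tail the energy density of the data is at most
\[
Ch_*(|\xi_k|)^2+C\ell^{-2}\vartheta(\ell)^2\,\mathbf 1_{\{\ell\le|\xi_k|\le2\ell\}} .
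\]
By (\ref{tails}), the inner tails carry energy at most $C\vartheta(\eta T/8)^2/T$ in the region $|\xi_k|\ge\ell$. An unmodified kink has $\int q_k=m_k$. On the support of $\tilde f_k'(\xi_k)$, the difference $\chi_R-v_k$ is at most $C|\xi_k|/T$ in size, and it vanishes except on inner tails with $|\xi_k|\ge R/2$. Using (\ref{tails}) once more, we find
\begin{equation}\label{data}
T\,F_R(T)\le C\vartheta(R/8)^2\qquad(2\sqrt T\le R\le\eta T).
\end{equation}

The next lemma is the main estimate. Going backwards in time, the excess energy can grow like $1/t$, while (\ref{data}) only provides $o(1/T)$. So we can afford no loss in the exponent, not even a logarithmic one.

\begin{lemma}\label{back}
If $\ph^{T,a}$ is ordered on $[t_0,T]$, then $F(t_0)\le C\vartheta(\delta t_0)^2/t_0$. The constant does not depend on $t_0$, $T$ or $a$.
\end{lemma}

\begin{proof}
Let $R(t)$ be non-decreasing, with $\dot R\le2\eta$ and $2\sqrt t\le R\le\eta t$. Write $\chi=\chi_{R(t)}$ and $G(t)=tF_{R(t)}(t)$. By (\ref{cons}),
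\[
\frac{d}{dt}F_{R(t)}=-\int_{\rm gaps}(\dot\chi p+\chi's)\,dx .
\]
In a gap, with $\Delta=v_{k+1}-v_k$, we have
\[
0<\chi'=\frac{\Delta}{\Delta t-2R}\le\frac{1+CR/t}{t},\qquad\dot\chi=-w\chi',\qquad|w-\chi|\le\dot R,
\]
where $w$ is the velocity of a level point of $\chi$. Moreover, because $U\ge0$,
\[
s-wp=(e-\chi p)-2U+(\chi-w)p\le(1+C\dot R)(e-\chi p).
\]
Together with Lemma~\ref{conc}(a), this gives
\begin{equation}\label{mono}
\dot G\ge-\frac{\beta}{t}\,G-C\mu_*(\kappa R/2),\qquad\beta=C\Big(\frac Rt+\dot R\Big).
\end{equation}

A small $R$ makes $\beta$ small, but it leaves much of the tails in the gaps. We balance the two effects as follows. Put
\[
g(r)=h_*(\kappa r/2),\qquad r_0=\frac{\eta t_0}2,\qquad\Lambda=\frac2\eta\int_{r_0}^\infty g\le C\vartheta(\delta t_0),
\]
and
\[
\rho(t)=\int_{r_0}^\infty\min\Big\{1,\frac{t^2g(r)^2}{\Lambda^2}\Big\}\,dr,\qquad R(t)=\min\big\{\eta t,\ \eta\sqrt{t_0t}+\rho(t)\big\}.
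\]
Since $\min\{1,z^2\}\le z$ for $z\ge0$, we have $\rho\le\eta t/2$. Also $0\le\dot\rho\le2\rho/t\le\eta$. So $R$ is admissible for $t\ge t_0$, with $R(t_0)=\eta t_0$ and $R\ge r_0+\rho$.

The identity $\int_0^\infty\min\{1,z^2t^2\}\,t^{-2}dt=2z$ gives
\[
\int_{t_0}^\infty\frac R{t^2}\,dt\le2\eta+\frac2\Lambda\int_{r_0}^\infty g=3\eta .
\]
Integration by parts then gives $\int_{t_0}^T\dot R\,dt/t\le3\eta$. Hence $\int_{t_0}^T\beta\,dt/t\le C$.

Next, if $r>r_0$ and $g(r)\ge\Lambda/t$, then $\rho(t)\ge r-r_0$, because $g$ is non-increasing. Hence $r>R(t)$ implies $t<\Lambda/g(r)$. By Fubini's theorem,
\[
\int_{t_0}^\infty\mu_*(\kappa R/2)\,dt\le\int_{t_0}^\infty\!\!\int_{R(t)}^\infty g(r)^2\,dr\,dt\le\Lambda\int_{r_0}^\infty g=\frac{\eta\Lambda^2}2 .
\]

Finally, $R(T)\ge\eta t_0$, so (\ref{data}) gives $G(T)\le C\vartheta(\delta t_0)^2$. Multiply (\ref{mono}) by the bounded factor $\exp\int_{t_0}^t\beta\,dt'/t'$ and integrate over $[t_0,T]$. We obtain $t_0F(t_0)=G(t_0)\le C\vartheta(\delta t_0)^2$.
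\end{proof}

Put $\bar D(t)=D(t)+\int_t^\infty D(u)\,du/u$. Then $t\bar D(t)\to0$, and $\bar D$ is integrable at infinity when (\ref{dini}) holds.

\begin{lemma}\label{pos}
If $\ph^{T,a}$ is ordered on $[t_0,T]$, then $|\dot Z_k|\le C\bar D(t)$ on this interval.
\end{lemma}

\begin{proof}
By Lemmas~\ref{back} and \ref{conc}(b), the energy in the support of $\psi_k'(x/t)$ is at most $CD(t)$. Let $P_k=\int\psi_k(x/t)(p-v_ke)\,dx$. The conservation laws (\ref{cons}) give
\[
|E_k\dot Z_k-P_k|\le CD(t),\qquad|\dot P_k|\le CD(t)/t .
\]
An unmodified kink has $p=v_ke$ at every point, so $|P_k(T)|\le CD(T)\le CD(t)$. Integrating $\dot P_k$ from $t$ to $T$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a large $T_0$, and let $T$ be much larger. By (\ref{data}) and (\ref{Zy}), $Z(T)=a+o(1+|a|)$ as $T\to\infty$. In particular $|Z(T)|<\sqrt T/2$. Let $\tau(a)$ be the smallest time in $[T_0,T]$ such that $|Z(t)|\le\sqrt t/2$ on $[\tau(a),T]$.

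First we show that the solution is ordered on $[\tau(a),T]$. Suppose it is ordered on $[t_1,T]$ with $t_1\ge\tau(a)$. If $T_0$ is large, Lemmas~\ref{back} and \ref{shape} show that $|y_k^+-v_kt_1|\le\frac34\sqrt{t_1}$ and that $\ph$ is uniformly close to the superposition in (\ref{dist}). So the state at $t_1$ is strictly ordered. Being ordered is closed in $t$ and being strictly ordered is open, which proves the claim. By Lemma~\ref{pos}, and for $T_0$ large,
\begin{equation}\label{Zdot}
|\dot Z|\le C\bar D(t)\le\frac1t<\frac{d}{dt}\frac{\sqrt t}2\qquad\text{on }[\tau(a),T].
\end{equation}

Next we choose $a$ in case (i). By (\ref{Zdot}), $Z$ can reach the boundary $|Z|=\sqrt t/2$ only transversally. Hence $\tau(a)$ and $\Psi(a)=Z(\tau(a))$ are continuous on the cube $|a|\le\sqrt T/4$. Also $|\Psi(a)-Z(T)|\le\log T$, so $\pm\Psi_k>0$ on the face $a_k=\pm\sqrt T/4$. By the Poincar\'e--Miranda theorem, $\Psi(a)=0$ for some $a$. For this $a$ we must have $\tau(a)=T_0$, since otherwise $|\Psi(a)|=\sqrt{\tau(a)}/2$. Therefore
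\begin{equation}\label{c1}
|Z(t)|\le C\int_{T_0}^t\bar D=o(\log t)\qquad(T_0\le t\le T),
\end{equation}
with a bound that does not depend on $T$.

In case (ii) we keep the given $a$, and take $T_0$ so large that $|a|+1+C\int_{T_0}^\infty\bar D<\sqrt{T_0}/4$. Then (\ref{Zdot}) shows that $\tau(a)=T_0$, and
\begin{equation}\label{c2}
\limsup_{T\to\infty}|Z(t)-a|\le C\int_t^\infty\bar D .
\end{equation}

Now let $T\to\infty$. The chosen solutions have bounded energy, and at time $T_0$ they take the value $c_1$ in a fixed interval. So a subsequence converges weakly, at every time, to a global solution $\ph$. For $t\ge T_0$ this solution is ordered. By lower semicontinuity it satisfies $F(t)\le CD(t)$, and also (\ref{rate}), which holds for the approximations by Lemmas~\ref{back} and \ref{conc}(a) and (\ref{tails}). By Lemma~\ref{shape}, $\ph$ is an $N$-kink solution with trajectories $y_k^+(t)$.

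It remains to locate them. For fixed $t$, any limit of the points $y_k^+$ of the approximations lies in the interval $[y_k^-,y_k^+]$ of $\ph$, whose length tends to zero as $t\to\infty$. Apply (\ref{Zy}) to the approximations. Then (\ref{c1}) gives $y_k^+(t)=v_kt+o(\log t)$ in case (i), and (\ref{c2}) gives $y_k^+(t)=v_kt+a_k+o(1)$ in case (ii). An $o(1)$ change in the trajectories does not affect (\ref{dist}).
\end{proof}

\section{When can the trajectories not be straight?}

We now prove Theorem~\ref{no}. No rate of convergence is assumed in (\ref{dist}). The idea is that the energy stored between the kinks is missing from their motion, so its time integral appears as a displacement.

\begin{proof}[Proof of Theorem~\ref{no}]
Suppose that $\ph$ is an $N$-kink solution with all $x_k(t)-v_kt$ bounded. By (\ref{dist}), its energy is $E=\sum E_k=\sum\gamma_k^2m_k$. For large $t$ it is ordered, and $|y_k^\pm-v_kt|\le L$ for some constant $L$.

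Let $\nu=1/(4\max_k\gamma_k^2)$. Fix a smooth function $\omega^\sharp$ of compact support, with $\omega^\sharp(z)=z$ on $[-1,1]$ and with derivative between $-\nu$ and $1$. For small $\epsilon\in(0,\eta)$ put
\[
\theta(y)=\sum_k\gamma_k^2v_k\,\epsilon\,\omega^\sharp\Big(\frac{y-v_k}\epsilon\Big),\qquad A=1-\theta+y\theta',\qquad B=\theta' .
\]
The terms of the sum have disjoint supports. In the $k$th support, if $b\in[-\nu,1]$ denotes the value of the derivative of $\omega^\sharp$,
\[
A-|B|=1+\gamma_k^2v_k^2\,b-\gamma_k^2|v_k|\,|b|+O(\epsilon)\ge\tfrac12+O(\epsilon).
\]
Elsewhere $A=1$ and $B=0$. For $|y-v_k|\le\epsilon$ we have exactly $A=\gamma_k^2$ and $B=\gamma_k^2v_k$. So the density $\tilde q=A(x/t)\,e-B(x/t)\,p$ satisfies
\[
\tilde q\ge e/3\ \text{ everywhere},\qquad\tilde q=\gamma_k^2q_k\ \text{ for }|x-v_kt|\le\epsilon t .
\]
With $\Gamma=2\sum\gamma_k^2$, define
\[
X(t)=\int\tilde q\,dx-E+\Gamma\mu(\kappa\epsilon t/2),\qquad Y(t)=\int t\,\theta(x/t)\,e\,dx .
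\]
By (\ref{cons}),
\begin{equation}\label{vir}
\dot Y=E-\int\tilde q\,dx=-X+\Gamma\mu(\kappa\epsilon t/2).
\end{equation}

We first show that $X$ is integrable. For large $t$ and $r\le\epsilon t/2$, Lemma~\ref{half} bounds the energy outside the intervals (\ref{halves}) by $3\big(\int\tilde q-E+\Gamma\mu(\kappa r)\big)$. In particular $X\ge0$. It also follows that the energy $\mathcal E(r)$ at distance more than $r$ from all the points $v_kt$ obeys
\[
\mathcal E(r)\le3X+3\Gamma\mu\big(\kappa(r-L)\big)\qquad(r\ge L).
\]
Now $|t\theta(x/t)|\le C_1\min\{\epsilon t,\ \min_k|x-v_kt|\}$, where $C_1$ does not depend on $\epsilon$. Using (\ref{tails}), we get
\[
|Y|\le C_1\int_0^{\epsilon t}\mathcal E(r)\,dr\le3C_1\epsilon\,tX+C_2 .
\]
Fix $\epsilon$ with $3C_1\epsilon\le\frac12$, and let $J(t)=\int_{t_1}^tX$ for a large $t_1$. Integrating (\ref{vir}) gives $J\le\frac12t\dot J+C_3$. This says that $(J-C_3)/t^2$ is non-decreasing. Since $X$ is bounded, this quantity tends to zero. Hence $J\le C_3$, that is,
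\begin{equation}\label{int}
\int_{t_1}^\infty X\,dt<\infty .
\end{equation}

We now bound $X$ from below. By the reflections $x\to-x$ and $\ph\to-\ph$, we may assume that $\sigma_j=\sigma_{j+1}=1$ and
\begin{equation}\label{div}
\int_1^\infty\big(\omega_j-H_j(r)\big)^2\,\frac{dr}r=\infty .
\end{equation}
Then $c_j<H_j(t)<\omega_j<c_{j+1}$. So there are points $y_j^+<z_0<z_1<y_{j+1}^-$ with $\ph(z_0,t)=H_j(t)$ and $\ph(z_1,t)=\omega_j$. For large $t$ we have $z_1-z_0\le2t$, and the Cauchy--Schwarz inequality gives
\[
\int_{z_0}^{z_1}\tilde q\,dx\ge\frac16\int_{z_0}^{z_1}\ph'^2dx\ge\frac{(\omega_j-H_j(t))^2}{12t}.
\]
Take the intervals (\ref{halves}) with $r=\epsilon t/2$. If the one starting at $y_j^+$ extends beyond $z_0$, shorten it to $[y_j^+,z_0]$. If the one ending at $y_{j+1}^-$ starts before $z_1$, shorten it to $[z_1,y_{j+1}^-]$. None of the $2N$ intervals now meets $(z_0,z_1)$. Each of them still contributes at least $\gamma_k^2\big(m_k/2-\mu(\kappa\epsilon t/2)\big)$ to $\int\tilde q$. This follows from Lemma~\ref{half} if it was not shortened, and from (\ref{bog}) if it was. Therefore
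\[
X(t)\ge\frac{(\omega_j-H_j(t))^2}{12t},
\]
and (\ref{div}) contradicts (\ref{int}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Azizi and M. Mohammadi, \textit{Separability in 1+1 dimensions in classical nonlinear fields}, arXiv:1004.4780 (2010).
\bibitem{CJ} G. Chen and J. Jendrej, \textit{Kink networks for scalar fields in dimension 1+1}, arXiv:2109.14342 (2021).
\bibitem{JKL} J. Jendrej, M. Kowalczyk and A. Lawrie, \textit{Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line}, arXiv:1911.02064 (2019).
\bibitem{JL} J. Jendrej and A. Lawrie, \textit{Classification of kink clusters for scalar fields in dimension 1+1}, arXiv:2412.16274 (2024).
\bibitem{Manton} N.S. Manton, \textit{Forces between kinks and antikinks with long-range tails}, arXiv:1810.03557 (2018).
\bibitem{Chr2} I.C. Christov et al., \textit{Kink-kink and kink-antikink interactions with long-range tails}, arXiv:1811.07872 (2018).
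\bibitem{Chr1} I.C. Christov et al., \textit{Long-range interactions of kinks}, arXiv:1810.03590 (2018).
\bibitem{Merle} F. Merle, \textit{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129}, 223 (1990).
\bibitem{Martel} Y. Martel, \textit{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations}, Amer. J. Math. \textbf{127}, 1103 (2005).
\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, \textit{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. \textbf{27}, 273 (2011).
\bibitem{MM} Y. Martel and F. Merle, \textit{Construction of multi-solitons for the energy-critical wave equation in dimension 5}, arXiv:1504.01595 (2015).
\bibitem{Bog} E.B. Bogomolny, \textit{The stability of classical solutions}, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
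\end{thebibliography}
\end{document}
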